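\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\E{\mathbf E}
\def\Av{\mathbf A}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\ST{\mu_\infty}

\title{Gaussian fluctuations of the Hecke eigenvalues of a single form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a fixed non-CM holomorphic newform. We prove, unconditionally and without averaging over forms, that for almost all $q$ the eigenvalues $a_f(p)$ at the primes of a random reduced class modulo $q$ behave like independent samples from the Sato-Tate measure. Suppose that a class contains about $L$ primes $p\le x$, where $L\to\infty$ and $L=(\log x)^{o(1)}$. Then the number of $a_f(p)$ in an interval is asymptotically Gaussian, and the error term, as a function of the interval, converges to a Brownian bridge. The eigenvalues at the first $n$ primes of the class are asymptotically independent of each other and of the gaps between these primes. We also obtain a central limit theorem for a fixed Maass form. The independence is deduced from an upper bound sieve by a counting argument.
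\end{abstract}

\keywords{Hecke eigenvalues, Sato-Tate measure, central limit theorem, primes in progressions, large sieve}

\maketitle

\section{Introduction}

The Sato-Tate law describes how the Hecke eigenvalues of a modular form are distributed. Behind it stands a stronger belief, namely that the eigenvalues at different primes behave like independent random variables. The known limit theorems which express this belief average over a large family of forms. In this article we prove such theorems for one form at a time.

Let $\mathcal F_{N,k}$ be the set of newforms of even weight $k$ on $\Gamma_0(N)$. We normalise the Hecke eigenvalues $a_f(p)$ of $f\in\mathcal F_{N,k}$ so that Deligne's bound reads $|a_f(p)|\le 2$. For an interval $I\subset[-2,2]$, put
$$\ST(I)=\frac1{2\pi}\int_I\sqrt{4-u^2}\,du,\qquad N_I(f,x)=\#\{p\le x:\ a_f(p)\in I\}.$$
There are several ways of sampling the eigenvalues.
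\begin{enumerate}
\item[(A)] (Horizontal) The form is fixed and $p$ runs over all primes up to $x$.
\item[(B)] (Vertical) The prime is fixed and $f$ runs over a growing family.
\item[(C)] (Average) The form is drawn at random from a growing family, and $p$ runs up to $x$.
\item[(D)] (Progressions) The form is fixed, and $p\le x$ runs over a random residue class.
\end{enumerate}

In (A), Barnet-Lamb, Geraghty, Harris and Taylor \cite{BGHT} proved that $N_I(f,x)\sim\ST(I)\pi(x)$ if $f$ does not have complex multiplication (CM). Using the work of Newton and Thorne \cite{NT}, Thorner \cite{Th1,Th2} saved a power of $\log x$ in the error term. The Generalised Riemann Hypothesis gives an error $x^{3/4+o(1)}$ \cite{RT}, which is still far from the square-root cancellation conjectured for elliptic curves by Akiyama and Tanigawa \cite{AT}. The limiting law in (B) was found by Sarnak \cite{Sar} for Maass forms, and by Serre \cite{Ser} and Conrey, Duke and Farmer \cite{CDF} for holomorphic forms.

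Fluctuations have been studied in (C). Nagoshi \cite{Nag} proved a central limit theorem for $\sum_{p\le x}a_f(p)$, with $f$ random in $\mathcal F_{1,k}$ and $\log k/\log x\to\infty$. Prabhu and Sinha \cite{PS}, whose paper is our starting point, showed that $N_I(f,x)$ is asymptotically Gaussian with variance $\pi(x)(\ST(I)-\ST(I)^2)$, provided that $\log k/(\sqrt x\log x)\to\infty$. These theorems have been extended to other test functions and other families; see \cite{BPS,DP,KWY} and the recent general treatment of Pai, Sinha and Thakkar \cite{PST}. In each case the independence of different primes is supplied by the family, through a trace formula or the Chinese remainder theorem.

In (D), Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} obtained a Gaussian law for sums of $a_f(n)$ over all the \emph{integers} of a progression. Their method rests on Voronoi summation and does not apply to primes. For the primes themselves, with no eigenvalues attached, Poisson and Gaussian laws follow from the Hardy-Littlewood conjectures \cite{Gal,MS,Leu}. Kravitz, Woo and Xu \cite{KWX} proved such laws unconditionally for the prime values of random polynomials, including linear ones, from the Gowers uniformity of the von Mangoldt function. To follow that route for Hecke eigenvalues one would need the Gowers uniformity of $p\mapsto a_f(p^m)$ for every $m$. As far as we know, for large $m$ even the bound $\sum_{p\le x}a_f(p^m)e^{2\pi i\alpha p}=o(\pi(x))$, uniformly in $\alpha$, is open.

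We treat (D) by a different method. Write
$$N_I(f,x;q,a)=\#\{p\le x:\ p\equiv a\ (\mathrm{mod}\ q),\ a_f(p)\in I\},\qquad L_q=\frac{\pi(x)}{\varphi(q)},$$
and let $\langle\,\cdot\,\rangle_q$ denote the average over the reduced classes $a$ modulo $q$. The modulus will lie in $(Q,2Q]$, where $Q=Q(x)$ and $L:=\pi(x)/Q$ satisfy
\begin{equation}\label{range}
L\to\infty,\qquad \frac{\log L}{\log\log x}\to0\qquad(x\to\infty).
\end{equation}

\begin{thm}\label{main}
Let $f$ be a fixed non-CM newform and let $I$ be an interval with $0<\ST(I)<1$. Assume \eqref{range}. Then, for every bounded continuous function $\Phi$ on $\R$,
$$\lim_{x\to\infty}\frac1Q\sum_{Q<q\le2Q}\left|\left\langle\Phi\left(\frac{N_I(f,x;q,a)-\ST(I)\pi(x;q,a)}{\sqrt{L_q\,(\ST(I)-\ST(I)^2)}}\right)\right\rangle_q-\frac1{\sqrt{2\pi}}\int_{\R}\Phi(u)e^{-u^2/2}du\right|=0.$$
\end{thm}

The absolute value is inside the sum, so the Gaussian law holds for all but $o(Q)$ individual moduli. The theorem applies in particular to every non-CM elliptic curve over $\mathbb Q$.

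\subsection{The discrepancy}
We can also treat all intervals at once. Put $u_f(p)=\ST([-2,a_f(p)])$, let $\Delta_{q,a}(0)=0$, and define
$$\Delta_{q,a}(u)=\frac1{\sqrt{L_q}}\sum_{\substack{p\le x\\ p\equiv a\,(q)}}\bigl(\one_{u_f(p)\le u}-u\bigr)\qquad(0<u\le1).$$

\begin{thm}\label{bridge}
Let $f$ be a fixed non-CM newform, let $\beta$ be a standard Brownian bridge, and assume \eqref{range}. Let $\Phi$ be a bounded Lipschitz function on the space of bounded real functions on $[0,1]$ with the supremum norm. Then
$$\lim_{x\to\infty}\frac1Q\sum_{Q<q\le2Q}\bigl|\langle\Phi(\Delta_{q,a})\rangle_q-\mathbb E\,\Phi(\beta)\bigr|=0.$$
In particular, let $z>0$. For all but $o(Q)$ moduli $q\in(Q,2Q]$, the proportion of reduced classes $a$ with
$$\sup_I\bigl|N_I(f,x;q,a)-\ST(I)\pi(x;q,a)\bigr|>z\sqrt{L_q}$$
is $2\sum_{n\ge1}(4n^2z^2-1)e^{-2n^2z^2}+o(1)$.
\end{thm}

Thus the square-root cancellation predicted in \cite{AT} holds in these progressions, with an exact limit law.

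\subsection{Consecutive primes in a progression}
The next theorem states the independence directly. Let $p_1<p_2<\cdots$ be the primes congruent to $a$ modulo $q$, and put $p_0=0$.

\begin{thm}\label{indep}
Fix a non-CM newform $f$, intervals $I_1,\dots,I_n\subset[-2,2]$ and numbers $z_1,\dots,z_n\ge0$. As $Q\to\infty$, for all but $o(Q)$ moduli $q\in(Q,2Q]$, the proportion of reduced classes $a$ such that
$$a_f(p_i)\in I_i\quad\text{and}\quad p_i-p_{i-1}>z_i\,\varphi(q)\log q\qquad(1\le i\le n)$$
is $\prod_{i=1}^n\ST(I_i)e^{-z_i}+o(1)$.
\end{thm}

For example, each of the $2^n$ sign patterns of $a_f(p_1),\dots,a_f(p_n)$ occurs with frequency $2^{-n}+o(1)$. The assertion about the gaps alone is close to the linear case of \cite{KWX}; what is new here concerns the eigenvalues.

\subsection{Maass cusp forms}
For Nagoshi's statistic we need neither the Sato-Tate law nor the Ramanujan conjecture.

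\begin{thm}\label{maass}
Let $f$ be a fixed Hecke-Maass cusp form for $SL_2(\Z)$, with Hecke eigenvalues $a_f(p)$. Assume \eqref{range}. Then the conclusion of Theorem \ref{main} holds with the argument of $\Phi$ replaced by
$$\frac1{\sqrt{L_q}}\sum_{p\le x,\ p\equiv a\,(q)}a_f(p).$$
\end{thm}

\subsection{Probabilistic interpretation and scope}
In (D) the eigenvalues are constants, and only the set of sampled primes is random. The terms of a random progression are roughly pairwise independent, but any two of them determine the rest. This gives a variance bound but no central limit theorem. Indeed, the sum of $\cos(2\pi\sqrt2\,n)$ over all the integers of a random progression is bounded in probability. We show that the sparseness of the primes supplies the missing independence. Theorem \ref{general} below holds for \emph{any} function on the primes with bounded fourth moment which, together with its square, does not correlate with characters of small conductor.

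The range \eqref{range} is a real restriction of our method, and our exceptional set of moduli contains the primes. We do not determine the fluctuations of $N_I(f,x)$ itself, and we do not weaken the growth condition of \cite{PS} in (C).

\subsection{Remarks on proofs}
We do not compute high moments. Almost every $q$ can be written as $dt$, where $t$ is a prime of size $T=(\log x)^{o(1)}$. Fix a class modulo $d$ and reveal some of its primes, together with their eigenvalues. If the remaining primes were distributed modulo the various $t$ in a way which depended on the revealed data, then many of them would lie in a thin set computable from those data. There are only $T^{O(1)}$ relevant choices of eigenvalue for each prime, and the upper bound sieve loses only a factor $T^{O(1)}$ for each prime. The thin set has density smaller than any fixed power of $T$. A union bound therefore rules out such a dependence for almost all classes modulo $d$, whatever the eigenvalues may be.

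Several ingredients have antecedents. Union bounds over tests determined by a small set occur in \cite{FKS} and \cite{CG}. Tao's entropy decrement argument \cite{Tao} also plays the independence of small prime moduli against an entropy count. We extract the factor $t$ by the Tur\'an-Kubilius inequality, as in \cite{Kat}. Section \ref{first} uses the symmetrisation of empirical process theory, and the interpolation in Section \ref{char} is a form of the Stein-Chen method \cite{Bar}.

\subsection{Outline}
Section \ref{prelim} collects what we need about $L$-functions and the large sieve. Section \ref{sieve} contains the counting argument. In Section \ref{first} we deduce first moment bounds for the modulus $t$, and in Section \ref{second} we prove a second moment bound for the modulus $d$. Section \ref{strategy} explains how the two moduli are combined. Theorems \ref{main}, \ref{indep} and \ref{maass} are proved in Section \ref{char}, and Theorem \ref{bridge} in Section \ref{osc}.

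\section{Preliminaries}\label{prelim}

The letters $p,\ell,t$ denote primes, $x$ is large, and $\gamma=1/100$. Functions on the primes may depend on $x$, but implied constants may not. We call a complex function $g$ on the primes $p\le x$ \emph{well distributed} if
$$\sum_{p\le x}|g(p)|^2\ll\pi(x)\qquad\text{and}\qquad\sum_{p\le x}g(p)\chi(p)\ll\frac{\pi(x)}{(\log x)^\gamma}$$
for every primitive Dirichlet character $\chi$ of conductor $\nu$ with $1<\nu\le(\log x)^\gamma$.

\begin{lem}[{\cite{NT}; \cite[Theorem 1.1 and Section 3]{Th2}}]\label{zfr}
Let $f$ be a non-CM newform, $m\ge1$, and $\chi$ a primitive character of conductor $\nu\ge1$. Then $L(s,\mathrm{Sym}^mf\otimes\chi)$ is a cuspidal automorphic $L$-function of degree $m+1$. The coefficients of its logarithmic derivative are bounded by $(m+1)\Lambda(n)$, and the logarithm of its analytic conductor is $O_f(m^3\log2\nu)$. For some $c_f>0$ it has no zero $\sigma+i\tau$, real or not, with
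$$\sigma\ge1-\frac{c_f}{m^5\log(\nu(3+|\tau|))}.$$
\end{lem}

\begin{prop}\label{twisted}
Let $f$ be a non-CM newform. Uniformly for intervals $I\subset[-2,2]$, for $y\le x$, and for primitive $\chi$ of conductor $1\le\nu\le(\log x)^\gamma$,
$$\sum_{p\le y}\bigl(\one_I(a_f(p))-\ST(I)\bigr)\chi(p)\ll_f\frac{\pi(x)}{(\log x)^\gamma}.$$
In particular, the functions $\one_I(a_f(p))\one_{p\le y}$ are well distributed, uniformly in $I$ and $y$.
\end{prop}

\begin{proof}
Let $X_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$ and $1\le m\le M:=\lfloor(\log x)^\gamma\rfloor$. Apply the explicit formula \cite[Section 5.6]{IK} to $L(s,\mathrm{Sym}^mf\otimes\chi)$, truncated at height $\exp(\sqrt{\log x})$. By Lemma \ref{zfr}, the degree and the logarithm of the conductor are $O_f(\log x)$, and every zero up to this height satisfies $(1-\sigma)\log x\gg_f(\log x)^{9/20}$. After removing prime powers and ramified primes and summing by parts, we get
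$$\sum_{p\le y}X_m(a_f(p))\chi(p)\ll_fx\exp\bigl(-(\log x)^{1/3}\bigr).$$
The Beurling-Selberg construction (see \cite[Sections 3 and 4]{PS}) gives polynomials $\Psi^\pm=\sum_{m=0}^Mc_m^\pm X_m$ with $\Psi^-\le\one_I\le\Psi^+$ on $[-2,2]$, $c_0^\pm=\ST(I)+O(1/M)$ and $c_m^\pm\ll1$. Hence the required bound holds with $\Psi^-$ in place of $\one_I$. This replacement costs at most $\sum_{p\le y}(\Psi^+-\Psi^-)(a_f(p))\ll_f\pi(x)/M$. The last assertion follows from the Siegel-Walfisz theorem.
\end{proof}

\begin{lem}\label{maassinput}
Let $f$ be as in Theorem \ref{maass}. Then $\sum_{p\le x}a_f(p)^4\ll_f\pi(x)$. For primitive $\chi$ of conductor at most $\log x$, both $\sum_{p\le x}a_f(p)\chi(p)$ and $\sum_{p\le x}(a_f(p)^2-1)\chi(p)$ are $O_f(\pi(x)/\log x)$.
\end{lem}

\begin{proof}
We use the Siegel-Walfisz theorem of Harcos and Thorner \cite[Section 2]{HT}. For fixed unitary cuspidal $\Pi,\Pi'$, fixed $A>0$, and $\chi$ of conductor at most $(\log x)^A$, it shows that $\sum_{n\le x}\Lambda_{\Pi\times\Pi'}(n)\chi(n)$ equals the contribution of the pole, if any, of $L(s,\Pi\times\Pi'\otimes\chi)$, up to $O(x(\log x)^{-A})$. Now $\mathrm{Sym}^2f$ is cuspidal \cite{GJ}, with $p$-th coefficient $a_f(p)^2-1$. The first claim follows on taking $\Pi=\Pi'=\mathrm{Sym}^2f$, for which $\Lambda_{\Pi\times\Pi'}\ge0$. For the others take $\Pi'$ trivial and $\Pi=f$ or $\mathrm{Sym}^2f$. The prime powers contribute $O(x^{3/4})$ by the Kim-Sarnak bound \cite{Kim}.
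\end{proof}

We use the large sieve in three forms; see \cite[Theorems 7.14 and 7.13]{IK} and \cite[Th\'eor\`eme 8]{Bom}. A star restricts a sum to primitive characters or to reduced classes.

\begin{lem}\label{LS}
\textup{(a)} A set of integers in $[1,D]$ which misses $\omega(\ell)<\ell$ classes modulo each prime $\ell\le z$ has at most $(D+z^2)/G$ elements, where $G$ is the sum of $\prod_{\ell\mid n}\omega(\ell)/(\ell-\omega(\ell))$ over squarefree $n\le z$.

\textup{(b)} For all complex $c_n$,
$$\sum_{\nu\le z}\frac{\nu}{\varphi(\nu)}\sideset{}{^*}\sum_{\chi\bmod\nu}\Bigl|\sum_{n\le x}c_n\chi(n)\Bigr|^2\le(x+z^2)\sum_{n\le x}|c_n|^2.$$

\textup{(c)} If $c_n=0$ whenever $n$ has a prime factor at most $z$, then \textup{(b)} also holds with $\log(z/\nu)$ in place of $\nu/\varphi(\nu)$.
\end{lem}

\section{Guessing primes}\label{sieve}

In this section and the next, $r$ is an integer exceeding a large absolute constant, $d$ is an integer, and
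\begin{equation}\label{param}
\max(r^{20},\log\log x)\le T\le(\log x)^{1/(3r)},\qquad \sqrt x\le d\le x.
\end{equation}
Implied constants are absolute. Put $\eps=r^{-1/2}$, so that $T^{-1/8}\le\eps$. Let $H=\lceil T^2\log x\rceil$ and $[H]=\{0,\dots,H-1\}$. For $1\le b\le d$, define
$$P_b=\{j\in[H]:\ b+jd\text{ is prime}\}.$$

\begin{lem}\label{tuples}
Let $V\subset[H]$ have $m$ elements, where $1\le m\le T^2$. The number of $b\in(\sqrt d,d]$ with $V\subset P_b$ is at most $d\,(T^7/H)^m$.
\end{lem}

\begin{proof}
Put $d'=d\prod_{\ell\le H}\ell$. For each prime $\ell\le\sqrt d$ not dividing $d'$, such $b$ avoid the $m$ distinct classes $-jd$ modulo $\ell$, $j\in V$. By Lemma \ref{LS}(a), their number is at most $2d/G$. Since $m/(\ell-m)=\sum_{i\ge1}(m/\ell)^i$, and the $m$-fold divisor function satisfies $\tau_m(\ell^i)\le m^i$, we have
$$G\ge\sum_{\substack{n\le\sqrt d\\(n,d')=1}}\frac{\tau_m(n)}n\ge\Bigl(\sum_{\substack{n\le d^{1/(2m)}\\(n,d')=1}}\frac1n\Bigr)^m\ge\Bigl(\frac{\varphi(d')}{d'}\,\frac{\log d}{2m}\Bigr)^m.$$
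Here $d'/\varphi(d')\ll\log H\log\log x\ll T^2$. Therefore $G^{-1/m}\ll T^4/\log x\ll T^6/H$, and $T$ is large.
\end{proof}

Let $\T$ be the set of primes in $(T,2T]$, and let $\Omega=\{(t,c):t\in\T,\ c\in\Z/t\Z\}$. We write $\E_c$ for the average over $c$ with $t$ fixed, $\E_t$ for the average over $t\in\T$, and $\E=\E_t\E_c$. For $v:[H]\to\C$, define functions on $\Omega$ by
$$Uv(t,c)=\sum_{j\equiv c\,(t)}v(j),\qquad Sv=Uv-\E_cUv=Uv-\frac1t\sum_jv(j).$$
For $Z:\Omega\to\C$ we have the duality
\begin{equation}\label{dual}
\E(Z\cdot Sv)=\frac1T\sum_jv(j)Z^*(j),\qquad\text{where }\ Z^*(j)=\E_t\,\frac Tt\bigl(Z(t,j)-\E_cZ(t,c)\bigr).
\end{equation}
Put $B(Z)=\{j\in[H]:|Z^*(j)|>T^{-1/4}\}$.

\begin{lem}\label{thin}
If $|Z|\le1$, then $|B(Z)|\le HT^{-r/4}$.
\end{lem}

\begin{proof}
We have $Z^*=\E_tY_t$, where $Y_t$ has period $t$ and mean zero, and $|Y_t|\le2$. Expand $\sum_{j\in[H]}|Z^*(j)|^{2r}$ as an average over $(t_1,\dots,t_{2r})\in\T^{2r}$. Suppose that some prime occurs exactly once in the tuple. By the Chinese remainder theorem, the corresponding product has mean zero over a period of length at most $(2T)^{2r}$. Its sum over $[H]$ is then at most $(4T)^{2r}$ in absolute value. The other tuples involve at most $r$ distinct primes, so there are at most $|\T|^rr^{2r}$ of them, and each gives at most $4^rH$. Since $|\T|\gg T/\log T$, $r^2\le T^{1/10}$ and $H\ge T^{3r}$, we obtain
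$$\frac{|B(Z)|}H\le T^{r/2}\left(\Bigl(\frac{4r^2}{|\T|}\Bigr)^r+\frac{(4T)^{2r}}H\right)\le2\,T^{r/2-4r/5}\le T^{-r/4}.\qedhere$$
\end{proof}

A \emph{labelled set} is a set $V\subset[H]$ with a map $V\to\{1,\dots,M\}$, where $M\le T$. For a set $J$ of labels, $V_J$ denotes the set of elements of $V$ with label in $J$. If $n\mid M$, we cut $\{1,\dots,M\}$ into $n$ \emph{blocks} of $M/n$ consecutive labels. Let $\mathcal J_n$ be the collection of initial segments of blocks, including the empty set and the blocks themselves.

Let $w$ be an integer with $1\le w\le T^{5/4}$, and let $V\subset[H]$ with $|V|\le w$. A \emph{guess from $(V,w)$} is a set of one of the following two kinds.
\begin{enumerate}
\item[(i)] Choose $n\mid M\le T$ and a labelling of $V$. For each $(t,c)$, let $J(t,c)\in\mathcal J_n$ and $\sigma(t,c)=\pm1$ maximise $\sigma\cdot S\one_{V_J}(t,c)$, with ties broken by a fixed rule. Put $Z_m(t,c)=\sigma(t,c)\one_{m\in J(t,c)}$. The guess is $\bigcup_{m\le M}B(Z_m)$.
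\item[(ii)] If $w\ge T$, choose $\psi:V\to(2\pi/\lfloor T\rfloor)\Z$, extended by zero, and $\zeta:\T\to\{\pm1,\pm i\}$. The guess is $B(Z)$ with $Z(t,c)=\zeta(t)\exp(iU\psi(t,c))$.
\end{enumerate}
The guesses do not depend on $b$. Only $\psi$ modulo $2\pi$ matters in (ii), so there are at most $T^{w+2}+(4T)^w\le T^{4w}$ guesses from $(V,w)$. By Lemma \ref{thin}, each has at most $HT^{1-r/4}$ elements.

We call $b$ \emph{good} if
\begin{equation}\label{good}
|B\cap(P_b\setminus V)|\le\eps w
\end{equation}
for every integer $1\le w\le T^{5/4}$, every $V\subset P_b$ with $|V|\le w$, and every guess $B$ from $(V,w)$.

\begin{prop}\label{unpred}
All but at most $3d/T$ of the integers $1\le b\le d$ are good.
\end{prop}

\begin{proof}
If \eqref{good} fails, then $P_b$ contains $V\cup V'$ for some $V'\subset B\setminus V$ with $u:=\lfloor\eps w\rfloor+1$ elements. We sum the bound of Lemma \ref{tuples} over $w$, $V$, $B$ and $V'$. Writing $m=|V|$, we find that the number of such $b>\sqrt d$ is at most
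$$d\sum_w\sum_{m=0}^wH^m\,T^{4w}\,(HT^{1-r/4})^u\Bigl(\frac{T^7}H\Bigr)^{m+u}\le d\sum_wT^{12w-(r/4-8)u}.$$
As $u>w/\sqrt r$ and $r$ is large, $(r/4-8)u\ge13w$. The total is therefore at most $2d/T$. Finally, $\sqrt d\le d/T$.
\end{proof}

\section{First moment}\label{first}

For a labelled set $W$ and $n\mid M$, put
$$\M_n(W)=\E\max_{J\in\mathcal J_n}|S\one_{W_J}|.$$
Clearly $\E|S\one_W|\le\M_1(W)$. Every member of $\mathcal J_n$ is a difference of two nested members of $\mathcal J_1$, so $\M_n(W)\le2\M_1(W)$. We now show that square-root cancellation holds for \emph{every} set of primes of moderate size in a good class.

\begin{prop}\label{L1}
Let $b$ be good, let $w\le T^{5/4}$ be an integer, and let $W\subset P_b$ be a labelled set with $|W|\le w$. Then
\begin{equation}\label{M1}
\M_1(W)\le28\,(w/T)^{1/2}.
\end{equation}
If $n\mid M$ and $|W_J|\le w'$ for each block $J$, then
\begin{equation}\label{Mn}
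\M_n(W)\ll n^{1/4}(w'/T)^{1/2}+n^{1/2}(w/T)^{1/4}+(\eps w/T)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $w\ge1$. Let $W_1,\dots,W_n$ be the parts of $W$ belonging to the $n$ blocks, and put
$$\rho=4\,\E\Bigl(\sum_{i=1}^n(U\one_{W_i})^2\Bigr)^{1/4}.$$
Split $W$ into $V$ and $V'$ by independent fair coins. Fix $(t,c)$ and let $J$ run over the initial segments of the $i$-th block. The numbers $U\one_{V_J}-U\one_{V'_J}$ are then positions of a simple random walk with $U\one_{W_i}$ steps. By Doob's inequality, their largest absolute value has fourth moment at most $3(4/3)^4(U\one_{W_i})^2\le16(U\one_{W_i})^2$. So the expectation of $\E\max_{J\in\mathcal J_n}|U\one_{V_J}-U\one_{V'_J}|$ is at most $\rho/2$. Subtracting the mean over $c$ at most doubles this. Hence there is a splitting with
$$\E\max_{J\in\mathcal J_n}|S\one_{V_J}-S\one_{V'_J}|\le\rho.$$
Fix it, and let $Z_m$ and $B$ be the functions and the guess of type (i) attached to the labelled set $V$. Then $\M_n(W)\le2\M_n(V)+\rho$, and
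$$\M_n(V)=\sum_{m\le M}\E\bigl(Z_m\cdot S\one_{V_{\{m\}}}\bigr)\le\rho+\sum_{m\le M}\E\bigl(Z_m\cdot S\one_{V'_{\{m\}}}\bigr).$$
By \eqref{dual}, the elements of $V'\setminus B$ contribute at most $wT^{-5/4}\le\eps(w/T)^{1/2}$ to the last sum. The elements of $V'\cap B$ contribute at most $\M_n(V'\cap B)$. Using \eqref{good}, we conclude that
\begin{equation}\label{rec}
\M_n(W)\le3\rho+2\eps(w/T)^{1/2}+4\M_1(V'\cap B),\qquad|V'\cap B|\le\eps w.
\end{equation}

For $n=1$ we have $\rho\le4(\E\,U\one_W)^{1/2}\le4(w/T)^{1/2}$. Since $12+2\eps+112\sqrt\eps\le28$, the bound \eqref{M1} follows from \eqref{rec} by induction on $w$, the case $w=0$ being trivial. For general $n$, we have
$$\Bigl(\sum_i(U\one_{W_i})^2\Bigr)^{1/2}\le\frac{n^{1/2}w'}T+\sum_i|S\one_{W_i}|.$$
By \eqref{M1} and the Cauchy-Schwarz inequality, $\rho\ll n^{1/4}(w'/T)^{1/2}+n^{1/2}(w/T)^{1/4}$. Now \eqref{Mn} follows from \eqref{rec} and \eqref{M1}.
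\end{proof}

\begin{cor}\label{weights}
Let $b$ be good and let $v:[H]\to\C$ be supported on $W\subset P_b$, where $|W|\le T^{5/4}$. Then
$$\E|Sv|\ll T^{-1/2}|W|^{1/4}\|v\|_4,\qquad\text{where }\ \|v\|_4^4=\sum_j|v(j)|^4.$$
\end{cor}

\begin{proof}
By linearity we may assume that $v\ge0$. Write $v=\int_0^\infty\one_{v>u}\,du$. By \eqref{M1},
$$\E|Sv|\ll T^{-1/2}\int_0^\infty\min\bigl(|W|,\|v\|_4^4u^{-4}\bigr)^{1/2}du=2\,T^{-1/2}|W|^{1/4}\|v\|_4.\qedhere$$
\end{proof}

\section{Second moment}\label{second}

We need an estimate of Barban-Davenport-Halberstam type. Our hypothesis saves only a small power of $\log x$, so we must avoid the usual loss of a logarithm. Lemma \ref{LS}(c) allows this.

\begin{prop}\label{BDH}
Let $g$ be well distributed and $\sqrt x\le D\le x$. Then
$$\sum_{D<d\le4D}\ \sideset{}{^*}\sum_{b\bmod d}\Bigl|\sum_{\substack{p\le x\\p\equiv b\,(d)}}g(p)-\frac1{\varphi(d)}\sum_{p\le x}g(p)\Bigr|^2\ll D\pi(x)+\frac{\pi(x)^2}{(\log x)^{\gamma/2}}.$$
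\end{prop}

\begin{proof}
Each class modulo $d$ contains at most one prime $p\le\sqrt x$, and $\pi(\sqrt x)\ll\varphi(d)$. So the restriction of $g$ to these primes contributes $O(D\pi(x))$. Also $\sum_{p\le\sqrt x}|g(p)|\ll x^{3/4}$, so $g$ remains well distributed when these primes are removed. We may thus assume that $g$ is supported on $p>\sqrt x$.

Put $\hat g(\chi)=\sum_{p\le x}g(p)\chi(p)$. Each $d$ has at most two prime factors in the support of $g$, whence $(\sum_{p\mid d}|g(p)|)^2\ll\pi(x)$. We apply orthogonality, pass to primitive characters, and use $\varphi(\nu m)\ge\varphi(\nu)\varphi(m)$ and $\sum_{y<m\le4y}1/\varphi(m)\ll1$. This bounds the left side by a constant times
$$D\pi(x)+\sum_{1<\nu\le4D}\frac1{\varphi(\nu)}\sideset{}{^*}\sum_{\chi\bmod\nu}|\hat g(\chi)|^2.$$
The terms with $\nu\le(\log x)^\gamma$ give $O(\pi(x)^2(\log x)^{-\gamma})$ by hypothesis. Lemma \ref{LS}(c) with $z=\sqrt x$ shows that $\sum_{\nu\le x^{1/4}}\sum^*_\chi|\hat g(\chi)|^2\ll\pi(x)^2$. Since $\varphi(\nu)\gg\sqrt\nu$, the terms with $(\log x)^\gamma<\nu\le x^{1/4}$ give $O(\pi(x)^2(\log x)^{-\gamma/2})$. By Lemma \ref{LS}(b) on dyadic ranges, the remaining terms give $O((D+x^{3/4})\pi(x))$.
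\end{proof}

\section{Strategy for proof of the main theorems}\label{strategy}

From now on we assume that
\begin{equation}\label{range2}
L=\pi(x)/Q\ge1,\qquad\log L=o(\log\log x).
\end{equation}
This is weaker than \eqref{range}, since $L$ may be bounded. There are three steps.
\begin{enumerate}
\item[(1)] We replace the average over $q$ by an average over products $dt$, with $t\in\T$.
\item[(2)] By Section \ref{second}, almost every class modulo $d$ contains the expected number of primes of each kind.
\item[(3)] By Sections \ref{sieve} and \ref{first}, these primes fall into the classes modulo $t$ as if at random.
\end{enumerate}
We carry out the first two steps here, and the third in the next two sections.

Put $T_1=(L\log\log x)^{20}$ and $r=\lfloor(\log\log x/\log T_1)^{1/3}\rfloor$. By \eqref{range2}, $r\to\infty$, and so $\eps\to0$. A \emph{scale} is a number $T=2^iT_1\le T_1^r$, with $i\ge0$ an integer. Given a scale and a fixed number $\kappa\ge1$, let $\mathcal D$ be the set of integers $d\in(Q/(2T),2Q/T]$ which have no prime factor in $\T$ and satisfy $d\le\kappa\varphi(d)$. Then \eqref{param} holds for large $x$. Below, $o(1)$ is uniform in the scale but may depend on $\kappa$. Implied constants do not depend on $\kappa$.

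\begin{lem}\label{transfer}
Let $0\le\mathcal E(q)\le2$ for $Q/2<q\le4Q$. Suppose that
$$\frac TQ\sum_{d\in\mathcal D}\E_t\,\mathcal E(dt)\le\eta+o(1)$$
for every scale $T$. Then $\limsup_{x\to\infty}Q^{-1}\sum_{Q<q\le2Q}\mathcal E(q)\ll\eta+1/\kappa$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of $1/t$ over the union of the sets $\T$. By Mertens' theorem, $\Sigma=\log r+O(1)\to\infty$. By the Tur\'an-Kubilius inequality, all but $O(Q/\Sigma)$ integers $q\le2Q$ have at least $\Sigma/2$ prime factors in this union. Hence
$$\sum_{Q<q\le2Q}\mathcal E(q)\le\frac2\Sigma\sum_T|\T|\sum_{Q/(2T)<d\le2Q/T}\E_t\,\mathcal E(dt)+o(Q).$$
As $d/\varphi(d)$ is bounded on average, the number of $d\notin\mathcal D$ in the inner sum is $O((Q/T)(1/\kappa+1/\log T))$. It remains to note that $\sum_T|\T|/T\le2\Sigma$.
\end{proof}

Let $d\in\mathcal D$ and $t\in\T$. The integers $b+cd$, with $1\le b\le d$, $(b,d)=1$ and $0\le c<t$, represent each class modulo $dt$ coprime to $d$ exactly once. Only a proportion $1/t$ of them are not reduced. So every bounded function $X$ of a class modulo $dt$ satisfies
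\begin{equation}\label{split}
\langle X\rangle_{dt}=\frac1{\varphi(d)}\sideset{}{^*}\sum_{b\bmod d}\E_cX(b+cd)+O(1/T).
\end{equation}
Put $P=\{j\ge0:\ b+jd\text{ is a prime}\le x\}$. Since $x/d\le3TL\log x\le H$, we have $P\subset P_b$. The primes $p\le x$ in the class $b+cd$ correspond to the $j\in P$ with $j\equiv c\pmod t$. We use this to regard functions on the primes as functions on $P$.

For a function $X$ of the pair $(d,b)$, write
$$\Av X=\frac TQ\sum_{d\in\mathcal D}\frac1{\varphi(d)}\sideset{}{^*}\sum_{b\bmod d}X(d,b).$$
This is integration against a measure of total mass at most $2$. As $1/\varphi(d)\le2\kappa T/Q$, every function $h$ on the primes satisfies
\begin{equation}\label{trivial}
\Av\sum_{j\in P}|h(j)|\ll\frac{\kappa T}Q\sum_{p\le x}|h(p)|.
\end{equation}
If $g$ is well distributed, Proposition \ref{BDH} with $D=Q/(2T)$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{mean}
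\Av\Bigl|\sum_{j\in P}g(j)-\frac1{\varphi(d)}\sum_{p\le x}g(p)\Bigr|\ll\kappa^{1/2}\Bigl((TL)^{1/2}+\frac{TL}{(\log x)^{\gamma/4}}\Bigr)=o\Bigl(\frac T{L^2}\Bigr).
\end{equation}

Let $K=\lceil\kappa^2TL\rceil$, so that $T\le K\le T^{5/4}$ for large $x$. Call $(d,b)$ \emph{regular} if $b$ is good and $|P|\le K$. By Proposition \ref{unpred}, and by \eqref{trivial} with $h=1$,
\begin{equation}\label{irreg}
\Av\,\one_{(d,b)\text{ is not regular}}\ll1/\kappa+o(1).
\end{equation}

\section{Characteristic functions}\label{char}

The next proposition says that, for most $t$, the elements of $P$ in a random class modulo $t$ resemble a Poisson process with mass $1/t$ at each element. It holds for all $\psi$ simultaneously.

\begin{prop}\label{local}
Let $(d,b)$ be regular and let $\psi:P\to\R$. Put
$$F=e^{i\psi}-1,\qquad\lambda_t=\frac1t\sum_{j\in P}F(j),\qquad A=T^{-1/2}K^{1/4}\|\psi\|_4.$$
Then $\E_t\bigl|\E_c\,e^{iU\psi}-e^{\lambda_t}\bigr|\ll\eps^{1/8}(1+A)$.
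\end{prop}

\begin{proof}
Note that $|F|\le|\psi|$ and $\operatorname{Re}\lambda_t\le0$, and that the exponential function is $1$-Lipschitz on the left half-plane. Round the values of $\psi$ towards zero to multiples of $2\pi/\lfloor T\rfloor$. This does not increase $A$, and it changes both $\E_ce^{iU\psi}$ and $e^{\lambda_t}$ by $O(K/T^2)=O(\eps)$. So we may assume that $\psi$ takes such values. For $0\le s\le1$, define
$$G_t(s)=\E_c\prod_{j\in P,\ j\equiv c\,(t)}(1+sF(j)).$$
Then $G_t(0)=1$, $G_t(1)=\E_ce^{iU\psi}$, and
\begin{equation}\label{ode}
|G_t(1)-e^{\lambda_t}|=\Bigl|\int_0^1e^{(1-s)\lambda_t}\bigl(G_t'(s)-\lambda_tG_t(s)\bigr)ds\Bigr|\le\int_0^1|G_t'(s)-\lambda_tG_t(s)|\,ds.
\end{equation}

Fix $s<1$. Let $V$ be a random subset of $P$ which contains each element independently with probability $s$. Put $Z=\exp(iU(\psi\one_V))$ and $v=F\one_{P\setminus V}$. By independence,
$$G_t(s)=\mathbb E_V\E_cZ,\qquad(1-s)G_t'(s)=\mathbb E_V\E_c(Z\cdot Uv).$$
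Now $Uv=Sv+t^{-1}\sum_jv(j)$. The last term has expectation $(1-s)\lambda_t$, and its variance is at most $(1-s)T^{-2}\sum_j\psi(j)^2\le(1-s)A^2/T$. Since $|Z|=1$, it follows that
\begin{equation}\label{stein}
(1-s)\,\E_t|G_t'(s)-\lambda_tG_t(s)|\le\mathbb E_V\,\E_t|\E_c(Z\cdot Sv)|+A\Bigl(\frac{1-s}T\Bigr)^{1/2}.
\end{equation}

We bound the first term on the right in two ways. By Corollary \ref{weights} and Jensen's inequality, it is at most
$$\mathbb E_V\E|Sv|\ll T^{-1/2}\|\psi\|_4\,\mathbb E_V|P\setminus V|^{1/4}\le A(1-s)^{1/4}.$$
For the second bound, fix $V$. Choose $\zeta(t)\in\{\pm1,\pm i\}$ such that $|\E_c(Z\cdot Sv)|\le\sqrt2\operatorname{Re}\bigl(\zeta(t)\E_c(Z\cdot Sv)\bigr)$ for each $t$. The set $B=B(\zeta Z)$ is a guess of type (ii) from $(V,K)$. By \eqref{good}, $v\one_B$ is supported on at most $\eps K$ points. We apply \eqref{dual} to $v-v\one_B$ and Corollary \ref{weights} to $v\one_B$. As $\sum_j|\psi(j)|\le K^{3/4}\|\psi\|_4=A(KT)^{1/2}$, we obtain
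$$\E_t|\E_c(Z\cdot Sv)|\le\sqrt2\,|\E(\zeta Z\cdot Sv)|\ll T^{-5/4}A(KT)^{1/2}+\eps^{1/4}A\ll\eps^{1/4}A.$$

The right side of \eqref{stein} is therefore $O(A\min(\eps,1-s)^{1/4})$. Hence
$$\E_t|G_t'(s)-\lambda_tG_t(s)|\ll A\,\eps^{1/8}(1-s)^{-7/8},$$
and the proposition follows from \eqref{ode}.
\end{proof}

\begin{prop}\label{global}
Assume \eqref{range2}. Let $\psi$ be a real function on the primes $p\le x$ with $\sum_p\psi(p)^4\ll\pi(x)/L^2$. Suppose that $F:=e^{i\psi}-1=g+h$, where $g$ is well distributed and $\sum_p|h(p)|=o(Q)$. Then
$$\frac1Q\sum_{Q<q\le2Q}\Bigl|\Bigl\langle\exp\Bigl(i\sum_{\substack{p\le x\\p\equiv a\,(q)}}\psi(p)\Bigr)\Bigr\rangle_q-\exp\Bigl(\frac1{\varphi(q)}\sum_{p\le x}F(p)\Bigr)\Bigr|\longrightarrow0.$$
\end{prop}

\begin{proof}
Let $\mathcal E(q)\le2$ be the summand. Fix $\kappa$ and consider a scale $T$. By \eqref{split}, \eqref{irreg} and Proposition \ref{local},
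$$\frac TQ\sum_{d\in\mathcal D}\E_t\,\mathcal E(dt)\ll\frac1\kappa+\eps^{1/8}\Av(1+A)+\Av\,\E_t\Bigl|\lambda_t-\frac1{\varphi(dt)}\sum_{p\le x}F(p)\Bigr|+o(1).$$
By \eqref{trivial}, $\Av A^4\ll KT^{-2}\cdot\kappa T/L\ll\kappa^3$, so the second term is $o(1)$. Since $\varphi(dt)=(t-1)\varphi(d)$ and $|F|\le2$, the third term is at most
$$\frac1T\Av\Bigl|\sum_{j\in P}F(j)-\frac1{\varphi(d)}\sum_{p\le x}F(p)\Bigr|+O\Bigl(\frac{\kappa L}T\Bigr).$$
This is $o(1)$, by \eqref{mean} for $g$ and \eqref{trivial} for $h$. We apply Lemma \ref{transfer} and let $\kappa\to\infty$.
\end{proof}

In what follows we put $v_q=Q/\varphi(q)=L_q/L$. For all but $O(Q/\kappa)$ moduli $q\in(Q,2Q]$ we have $1/2\le v_q\le\kappa$.

\begin{thm}\label{general}
Assume \eqref{range}. Let $g=(g_1,\dots,g_n)$ be an $\R^n$-valued function on the primes $p\le x$ with $\sum_p|g(p)|^4\ll\pi(x)$. Suppose that all the $g_i$ and $g_ig_j$ are well distributed, and that $\pi(x)^{-1}\sum_pg_i(p)g_j(p)\to\Gamma_{ij}$. Put
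$$Y_{q,a}=\frac1{\sqrt{L_q}}\Bigl(\sum_{p\le x,\ p\equiv a\,(q)}g(p)-\frac1{\varphi(q)}\sum_{p\le x}g(p)\Bigr),$$
and let $Y$ be a centred Gaussian vector with covariance matrix $\Gamma$. Then, for every bounded continuous $\Phi$ on $\R^n$,
$$\frac1Q\sum_{Q<q\le2Q}\bigl|\langle\Phi(Y_{q,a})\rangle_q-\mathbb E\,\Phi(Y)\bigr|\longrightarrow0.$$
\end{thm}

\begin{proof}
Fix $\xi\in\R^n$ and take $\psi=\xi\cdot g/\sqrt L$. Then $F=(i\psi-\psi^2/2)+h$, where the bracket is well distributed and $\sum_p|h(p)|\le\sum_p|\psi(p)|^3\ll\pi(x)L^{-3/2}=o(Q)$. For $v_q\le\kappa$,
$$\frac1{\varphi(q)}\sum_{p\le x}F(p)=\frac i{\varphi(q)}\sum_{p\le x}\psi(p)-\frac{v_q}2\,\xi\cdot\Gamma\xi+o(1).$$
Proposition \ref{global} thus gives
$$\frac1Q\sum_{\substack{Q<q\le2Q\\v_q\le\kappa}}\Bigl|\bigl\langle e^{i\sqrt{v_q}\,\xi\cdot Y_{q,a}}\bigr\rangle_q-\mathbb E\,e^{i\sqrt{v_q}\,\xi\cdot Y}\Bigr|\longrightarrow0.$$
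If $\Phi$ is a Schwartz function, then $\Phi(y)=\int v^{n/2}\hat\Phi(\sqrt v\,\xi)e^{i\sqrt v\,\xi\cdot y}d\xi$ for every $v>0$, with a suitable normalisation of $\hat\Phi$. For $1/2\le v\le\kappa$ these integrands have a common integrable majorant. The theorem for Schwartz functions follows by dominated convergence, on letting $\kappa\to\infty$. The general case follows by uniform approximation on compact sets, since a smooth cutoff controls the mass outside a large ball.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maass}]
We apply Theorem \ref{general} with $n=1$ to
$$g(p)=\frac{\one_I(a_f(p))-\ST(I)}{\sqrt{\ST(I)-\ST(I)^2}}\qquad\text{and}\qquad g(p)=a_f(p)$$
respectively. By Proposition \ref{twisted} and Lemma \ref{maassinput}, the hypotheses hold with $\Gamma=1$, and $\sum_pg(p)\ll\pi(x)(\log x)^{-\gamma}$. The centring term in $Y_{q,a}$ is therefore $O(\sqrt{L_q}(\log x)^{-\gamma})=o(1)$, and it may be dropped.
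\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Fix $\kappa\ge1$ and $\lambda\ge2$, and put $x=\lambda Q\log Q$. Then $L\to\lambda$, so \eqref{range2} holds. Cut $(0,\lambda]$ into intervals of equal length $\eta$, which we call strips. Cut $[-2,2]$ into finitely many intervals so that each $I_i$ is a union of them. This divides $(0,\lambda]\times[-2,2]$ into boxes $R_1,\dots,R_m$. Let $|R_j|$ be the measure of $R_j$ for the product of Lebesgue measure and $\ST$.

Attach to each prime $p\le x$ the point $(p/(Q\log Q),a_f(p))$. Given $\xi\in[0,2\pi]^m$, put $\psi(p)=\xi_j$ if this point lies in $R_j$. By Proposition \ref{twisted} and the prime number theorem, $F=e^{i\psi}-1$ is well distributed and
$$\sum_{p\le x}F(p)=Q\sum_j(e^{i\xi_j}-1)|R_j|+o(Q).$$
We apply Proposition \ref{global} and Fourier inversion in $\xi$. For all but $o(Q)$ of the moduli with $v_q\le\kappa$, the numbers of points in the boxes coming from a random reduced class are then within $o(1)$, in total variation, of independent Poisson variables with means $v_q|R_j|$.

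These Poisson variables are the box counts of a Poisson process of rate $v_q$ on $(0,\infty)$ whose points carry independent marks of law $\ST$. For that process, the event that the $i$-th mark lies in $I_i$ and the $i$-th gap exceeds $z_i/v_q$, for all $i\le n$, has probability $\prod_i\ST(I_i)e^{-z_i}$. The event in the theorem has the same form, with thresholds $z_i/v_q+o(1)$. The box counts decide both events in the same way, unless they show fewer than $n$ points, or two points in one strip, or one of the first $n$ gaps, measured between strips, within $2\eta$ of its threshold. For the Poisson process these cases have probability $O_n(1/\lambda+\kappa^2\lambda\eta)$. We let $\eta\to0$, then $\lambda\to\infty$, and then $\kappa\to\infty$.
\end{proof}

\section{Oscillation and the Brownian bridge}\label{osc}

For a function $\Delta$ on $[0,1]$, put $\Delta^{(n)}(u)=\Delta(\lfloor nu\rfloor/n)$.

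\begin{prop}\label{tight}
Let $f$ be a non-CM newform and assume \eqref{range}. For every fixed $n\ge1$,
$$\limsup_{x\to\infty}\frac1Q\sum_{Q<q\le2Q}\Bigl\langle\min\bigl(1,\|\Delta_{q,a}-\Delta_{q,a}^{(n)}\|_\infty\bigr)\Bigr\rangle_q\ll n^{-1/8}.$$
\end{prop}

\begin{proof}
Let $\mathcal E(q)$ be the summand. Take $\kappa=n^{1/8}$, consider a scale $T$, and put $M=n\lceil L\rceil\le T$. Give the prime $p$ the label $\max(1,\lceil Mu_f(p)\rceil)$, so that $P$ becomes a labelled set. Each label corresponds to an interval of $\ST$-measure $1/M$. By Proposition \ref{twisted} and \eqref{mean},
$$\Av\sum_{m\le M}\Bigl||P_{\{m\}}|-\frac{\pi(x)}{M\varphi(d)}\Bigr|\ll_fM\Bigl(o\Bigl(\frac T{L^2}\Bigr)+\frac{\kappa TL}{(\log x)^\gamma}\Bigr)=o(T).$$
In view of \eqref{irreg}, we may discard pairs $(d,b)$ of mass $O(1/\kappa)+o(1)$ and assume that $(d,b)$ is regular and that this sum over $m$ is at most $T$. Then $\bigl||P_J|-|J||P|/M\bigr|\le2T$ for every set $J$ of labels. Moreover, as $L\to\infty$, each block $J$ has $|P_J|\le2\kappa TL/n+T\le3\kappa TL/n$.

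Let $q=dt$, $a=b+cd$ and $\Delta=\Delta_{q,a}$. If $J=\{iM/n+1,\dots,m\}\in\mathcal J_n$, then, at the point $(t,c)$,
$$\sqrt{L_q}\,\bigl(\Delta(m/M)-\Delta(i/n)\bigr)=U\one_{P_J}-\frac{|J|}MU\one_P=S\one_{P_J}-\frac{|J|}MS\one_P+O(1).$$
For $m/M\le u\le(m+1)/M$, monotonicity of the counting function gives
$$\Delta\Bigl(\frac mM\Bigr)-\frac{U\one_P}{M\sqrt{L_q}}\le\Delta(u)\le\Delta\Bigl(\frac{m+1}M\Bigr)+\frac{U\one_P}{M\sqrt{L_q}}.$$
Since $L_q\ge L/4$ and $\E\,U\one_P\le K/T$, we deduce that
$$\sqrt L\ \E\|\Delta-\Delta^{(n)}\|_\infty\ll\M_n(P)+\frac{\M_1(P)}n+1+\frac K{TM}.$$
By Proposition \ref{L1} with $w=K$ and $w'=3\kappa TL/n$, the right side is $O(\kappa n^{-1/4}\sqrt L)+o(\sqrt L)$. By \eqref{split}, the hypothesis of Lemma \ref{transfer} holds with $\eta\ll\kappa n^{-1/4}+1/\kappa\ll n^{-1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bridge}]
Fix $n\ge2$ and put $g_i(p)=\one_{u_f(p)\le i/n}-i/n$ for $0<i<n$. By Proposition \ref{twisted}, Theorem \ref{general} applies with $\Gamma_{ij}=\min(i,j)/n-ij/n^2$, and the centring term is again negligible. This is the covariance matrix of $(\beta(i/n))_{0<i<n}$. Hence
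$$\frac1Q\sum_{Q<q\le2Q}\bigl|\langle\Phi(\Delta^{(n)}_{q,a})\rangle_q-\mathbb E\,\Phi(\beta^{(n)})\bigr|\longrightarrow0.$$
Now $|\Phi(\Delta)-\Phi(\Delta^{(n)})|\ll_\Phi\min(1,\|\Delta-\Delta^{(n)}\|_\infty)$. The first assertion follows on letting $n\to\infty$, by Proposition \ref{tight} and the continuity of the paths of $\beta$.

For the second assertion, the supremum over $I$ equals $\sqrt{L_q}\,(\sup\Delta_{q,a}-\inf\Delta_{q,a})$. The range is a Lipschitz functional. By Kuiper's theorem \cite{Kui}, the range of $\beta$ has a continuous law and exceeds $z$ with probability $2\sum_{n\ge1}(4n^2z^2-1)e^{-2n^2z^2}$.
\end{proof}

\end{document}
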